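\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\Pd}{\operatorname{pd}\nolimits}
\newcommand{\gldim}{\operatorname{gldim}\nolimits}
\newcommand{\repdim}{\operatorname{repdim}\nolimits}
\newcommand{\add}{\operatorname{add}\nolimits}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title[Representation dimension of Hecke algebras]{A short proof of the bounds for the representation dimension of Hecke algebras}
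\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bounds of Bergh and Erdmann for the representation dimension of Hecke algebras and symmetric groups. The lower bound comes from one periodic resolution and Hilbert's basis theorem. The upper bound comes from the Jucys--Murphy elements and the Mackey formula.
\end{abstract}

\maketitle

\section{Introduction}

Auslander \cite{Aus} attached to every finite dimensional algebra an invariant, its representation dimension, which is at most two exactly for the algebras of finite representation type. It is always finite \cite{Iya} and can be arbitrarily large \cite{Ro1}, but its exact value is rarely known.

Let $\cH_n=\cH_q(A_{n-1})$ be the Hecke algebra of the symmetric group $S_n$ over a field of characteristic zero, with $q$ a primitive $\ell$th root of unity and $2\le\ell\le n$. Bergh and Erdmann \cite{BeE} proved that
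$$[n/\ell]+1\le\repdim\cH_n\le 2[n/\ell],$$
where square brackets denote the integer part. They obtained the same inequalities, with $\ell=p$, for the group algebra of $S_n$ over a perfect field of characteristic $p$ with $p\le n<p^2$.

Their lower bound rests on Linckelmann's theorems on the finite generation and Krull dimension of the Hochschild cohomology of $\cH_n$ \cite{Lin}, and on Bergh's bound for the dimension of a stable category \cite{Ber}. For groups they use a theorem of Oppermann \cite{Opp}. Their upper bound rests on Du's theorem that a certain relative norm is invertible \cite{Du}, on trace maps for symmetric algebras, and on comparison theorems for global dimensions. Bergh and Turner \cite{BeT} gave a second proof, which also treats individual blocks. It uses the Chuang--Rouquier derived equivalences and the structure of Rouquier blocks, and again needs Hochschild cohomology and \cite{Ber}.

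In this paper, we prove both theorems of Bergh and Erdmann by one argument which uses none of these results. For the lower bound we take the periodic resolution of an $\cH_\ell$-module. A polynomial ring acts on its tensor power by shifting, and the only finiteness theorem needed is that this ring is Noetherian. For the upper bound, Du's theorem is replaced by a short computation with the polynomial $\prod_i(u-L_i)$, where the $L_i$ are the Jucys--Murphy elements. After that it suffices to induce a resolution. Apart from textbook material, the only input is one that the earlier proofs of the upper bound share: the algebra $\cH_\ell$ has finite representation type. The bounds of \cite{BeE} in types $B$ and $D$ are recovered in the last section.

Several ideas are borrowed. Our generator is essentially that of \cite{BeE}, and so is the use of the Mackey formula. The passage to a tensor power in the lower bound occurs in \cite{Lin,BeT}. Ghost maps were applied to representation dimension by Rouquier \cite{Ro1,Ro2}, and were built from Koszul objects in \cite{Ber,BIKO}. The particular ghost maps below are those of Letz \cite[Section 2]{Let}; see also \cite{Ola}. We use them without a central ring action or regular sequences. Finally, the conclusion of Proposition \ref{relproj} is known from the work of Du \cite{Du} and Whitley \cite{Whi}, and our proof of it uses the relative norm construction of \cite{Jon}.

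\section{Bounding global dimensions}\label{secgeneral}

This section contains the part of the argument that does not involve Hecke algebras. Algebras and modules are finite dimensional over a field $k$, and $\otimes$ means $\otimes_k$. We write $\add G$ for the class of direct summands of finite direct sums of copies of a module $G$, and call $G$ a \emph{generator-cogenerator} if $\add G$ contains all projective and all injective modules. The representation dimension $\repdim\La$ is the least value of $\gldim\End_\La(G)$ over all generator-cogenerators $G$. It is at least two unless $\La$ is semisimple \cite{Aus}. We use Auslander's criterion in the following form.

\begin{lemma}[{\cite{Aus}, \cite[Lemma 2.1]{EHIS}}]\label{auslander}
For a generator-cogenerator $G$ over $\La$ and an integer $d\ge2$, the following are equivalent:
\begin{enumerate}
\item $\gldim\End_\La(G)\le d$,
\item $\Pd_{\End_\La(G)}\Hom_\La(G,V)\le d-2$ for every module $V$,
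\item every module $V$ admits an exact sequence
$$0\to G_{d-2}\to\cdots\to G_0\to V\to0$$
with all $G_i\in\add G$, which stays exact under $\Hom_\La(G,-)$.
\end{enumerate}
\end{lemma}

In particular, if $\add M$ contains every module, then $\gldim\End(M)\le2$. We also recall that when $k$ is perfect, modules $M$ and $M'$ over two algebras satisfy
\begin{equation}\label{tensor}
\gldim\End(M\otimes M')\le\gldim\End(M)+\gldim\End(M').
\end{equation}
Indeed, $\End(M\otimes M')=\End(M)\otimes\End(M')$. Every simple module over this algebra is a summand of a tensor product of simple modules, and projective resolutions can be tensored.

For complexes $U,V$ of modules over an algebra $\cB$, put
$$\Hom^*_\cB(U,V)=\bigoplus_j\Hom_{D(\cB)}(U,V[j]),$$
where $D(\cB)$ is the derived category. A \emph{morphism} will mean a homogeneous element of this space, so shifts are omitted. A morphism $f$ is a \emph{$G$-ghost} if $\Hom^*_\cB(G,f)=0$. All our complexes have bounded cohomology, so by the K\"unneth formula a tensor product over $k$ of nonzero morphisms is nonzero.

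\begin{proposition}\label{ghosts}
Let $\Ga$ be a non-semisimple selfinjective algebra of finite representation type, let $\cB=\Ga^{\otimes m}$ with $m\ge2$, and let $G$ be a $\cB$-module. Then there are a $\cB$-module $X$ and morphisms
$$X\xrightarrow{\phi}Y_{m-1}\xrightarrow{f_{m-1}}\cdots\xrightarrow{f_2}Y_1\xrightarrow{f_1}Y_0$$
with nonzero composition, such that each $f_i$ is a $G$-ghost.
\end{proposition}

\begin{proof}
Taking cosyzygies permutes the finitely many indecomposable non-injective $\Ga$-modules. Any one of them, say $S$, therefore admits an exact sequence
$$0\to S\to I^0\to\cdots\to I^{e-1}\to S\to0$$
with injective middle terms and $e>0$ even. Splicing copies of it gives an injective resolution $I$ of $S$. The identity maps $I^j\to I^{j+e}$ form an injective chain map $x\colon I\to I$ of degree $e$, and $I$ is a finitely generated $k[x]$-module. No power of $x$ is zero in $\Hom^*_\Ga(I,I)=\Ext^*_\Ga(S,S)$: if $x^j$ were zero, the surjection $I^{je-1}\to S$ would split.

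For $a\ge0$, consider the exact sequence of complexes
\begin{equation}\label{koszul}
0\to I\xrightarrow{x^{a+1}}I\to C_a\to0,
\end{equation}
in which $C_a$ is the truncation $I^0\to\cdots\to I^{(a+1)e-1}$. Let $\delta_a\colon C_a\to I$ be its connecting morphism, and put $g_a=x^a\delta_a$. Then $g_a\ne0$. For otherwise $x^a=yx^{a+1}$ with $y\in\Ext^{-e}_\Ga(S,S)=0$, whereas $x^a\ne0$.

We now choose integers $a_1,\dots,a_{m-1}$ successively, and put
$$Y_i=C_{a_1}\otimes\cdots\otimes C_{a_i}\otimes I^{\otimes(m-i)}\qquad(0\le i\le m-1).$$
This is a complex of injective $\cB$-modules in nonnegative degrees. It is a finitely generated module over $R=k[x_1,\dots,x_m]$, where $x_j$ acts as $x$ on the $j$th factor. Suppose that $Y_{i-1}$ has been defined. The complex $\Hom_\cB(G,Y_{i-1})$ is an $R$-submodule of $\Hom_k(G,Y_{i-1})$, so its cohomology $\Hom^*_\cB(G,Y_{i-1})$ is a Noetherian $R$-module. Choose $a_i$ so that $x_i^{a_i}$ and $x_i^{a_i+1}$ have the same kernel on this module.

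Let $f_i\colon Y_i\to Y_{i-1}$ be $g_{a_i}$ on the $i$th factor and the identity on the others. Up to sign, $f_i=x_i^{a_i}\partial$, where $\partial$ is the connecting morphism of the sequence
$$0\to Y_{i-1}\xrightarrow{x_i^{a_i+1}}Y_{i-1}\to Y_i\to0$$
obtained from \eqref{koszul}. The image of $\Hom^*_\cB(G,\partial)$ is killed by $x_i^{a_i+1}$, and hence by $x_i^{a_i}$. So $f_i$ is a $G$-ghost.

Write $Y=Y_{m-1}$ and $f=f_1\cdots f_{m-1}$, and choose $j$ so that $Y$ is exact in all degrees $\ge je$. The subcomplex $Y^{\ge je}$ is then a shifted injective resolution of the module $X=\Ker(Y^{je}\to Y^{je+1})$. Its inclusion into $Y$ is our morphism $\phi\colon X\to Y$. The chain map $x_m^j\colon Y\to Y$ has its image in $Y^{\ge je}$, so it factors through $\phi$. Since
$$fx_m^j=\pm\, g_{a_1}\otimes\cdots\otimes g_{a_{m-1}}\otimes x^j\ne0,$$
we conclude that $f\phi\ne0$.
\end{proof}

The proposition bounds the representation dimension of suitable algebras containing $\cB$.

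\begin{theorem}\label{lower}
Let $\Ga$ be as in Proposition \ref{ghosts}, and let $\cB=\Ga^{\otimes m}$, with $m\ge1$, be a subalgebra of an algebra $\La$. Suppose that:
\begin{enumerate}
\item $\La$ is a projective left $\cB$-module,
\item $\cB$ is a direct summand of $\La$ as a $\cB$-$\cB$-bimodule.
\end{enumerate}
Then $\repdim\La\ge m+1$.
\end{theorem}

\begin{proof}
By (2), every $\cB$-module $X$ is a summand of the restriction of $\La\otimes_\cB X$. Since $\cB$ has non-projective modules, (1) shows that $\La$ is not semisimple. This settles the case $m=1$.

Let $m\ge2$, and suppose that $\gldim\End_\La(G)\le m$ for some generator-cogenerator $G$. Regard $G$ as a $\cB$-module. We claim that if
$$0\to G_{r-1}\to\cdots\to G_0\to V\to0$$
is an exact sequence of $\cB$-modules with all $G_i\in\add G$, then a morphism $\psi$ with source $V$ becomes zero when followed by $r$ $G$-ghosts. This is the usual ghost lemma, and is clear for $r=1$. For $r>1$, let $V'=\Ker(G_0\to V)$, and let $g$ be the first of the ghosts. Then $g\psi$ vanishes on $G_0$, so it factors through the connecting morphism $V\to V'$. By induction, the remaining $r-1$ ghosts kill it.

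Now take $X$, $\phi$ and the $f_i$ from Proposition \ref{ghosts}. By Lemma \ref{auslander} and restriction, the claim applies to $V=\La\otimes_\cB X$ with $r=m-1$. Thus $f_1\cdots f_{m-1}\phi$ vanishes on composing with a split surjection $V\to X$. It is therefore zero, a contradiction.
\end{proof}

\section{Parabolic subalgebras}\label{secparabolic}

In this section, we show that modules over a Hecke algebra are summands of modules induced from small parabolic subalgebras. Let $k$ be a perfect field of characteristic $p\ge0$, and let $q\in k^\times$. Assume that $1+q+\cdots+q^{\ell-1}=0$ for some $\ell\ge2$, and take $\ell$ minimal. Thus either $q\ne1$ has order $\ell$, or $q=1$ and $\ell=p$.

The algebra $\cH_n$ is generated by $T_1,\dots,T_{n-1}$, subject to the braid relations and $T_i^2=(q-1)T_i+q$; we put $\cH_0=k$. It has the standard basis $\{T_w\}_{w\in S_n}$, and equals $kS_n$ when $q=1$. We write $s_i=(i,i+1)$, and $|w|$ for the length of $w$. A composition $\lambda$ of $n$ determines a Young subgroup $S_\lambda$ and a parabolic subalgebra $\cH_\lambda=\bigotimes_i\cH_{\lambda_i}$. We need the following standard facts.

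\begin{enumerate}
\item[(H1)] The algebra $\cH_n$ is symmetric, and is free over $\cH_\lambda$ on either side. The $T_w$ with $w\notin S_\lambda$ span a bimodule complement to $\cH_\lambda$. Induction from $\cH_\lambda$ is both left and right adjoint to restriction. See \cite[Section 2]{DJ1}.

\item[(H2)] The Mackey formula \cite[Theorem 2.29]{Jon}: for an $\cH_\mu$-module $U$, there is an isomorphism of $\cH_\lambda$-modules
$$\cH_n\otimes_{\cH_\mu}U\simeq\bigoplus_\nu\cH_\lambda\otimes_{\cH_\nu}U.$$
Here double cosets are indexed by the matrices $\nu$ of nonnegative integers with row sums $\lambda_i$ and column sums $\mu_j$. The algebra $\cH_\nu=\bigotimes_{i,j}\cH_{\nu_{ij}}$ maps to $\cH_\lambda$ and $\cH_\mu$ through the parabolic inclusions $\bigotimes_j\cH_{\nu_{ij}}\subseteq\cH_{\lambda_i}$ and $\bigotimes_i\cH_{\nu_{ij}}\subseteq\cH_{\mu_j}$.

\item[(H3)] The Jucys--Murphy elements $L_1=1$, $L_{i+1}=q^{-1}T_iL_iT_i$ commute with each other, and their eigenvalues are powers of $q$. The generator $T_j$ commutes with $L_jL_{j+1}$, and with $L_i$ for $i\ne j,j+1$. See \cite[Section 3.3]{Mat}; our $L_i$ is $1+(q-1)L_i'$, where $L_i'$ is the operator used there.

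\item[(H4)] The algebra $\cH_\ell$ is not semisimple, and has finite representation type. See \cite{Hig} for $q=1$ and \cite[Theorem 1.2]{ErN} for $q\ne1$; finite type descends from the algebraic closure of $k$ by \cite{JeL}.
\end{enumerate}

The next lemma is the heart of the upper bound.

\begin{lemma}\label{split}
Let $n\ne1,\ell$ be a positive integer, with $n<\ell p$ if $p>0$. Then the bimodule $\cH_n$ is a direct summand of
$$\bigoplus_{r=1}^{n-1}\cH_n\otimes_{\cH_{(r,n-r)}}\cH_n.$$
\end{lemma}

\begin{proof}
Fix $r$. For an $r$-element subset $J$ of $\{1,\dots,n\}$, let $d\in S_n$ map $\{1,\dots,r\}$ onto $J$ and be increasing on $\{1,\dots,r\}$ and on its complement. Put
$$t_J=q^{-|d|}\,T_dL_1\cdots L_r\otimes T_{d^{-1}}\in\cH_n\otimes_{\cH_{(r,n-r)}}\cH_n,\qquad t_r=\sum_Jt_J.$$
We first show that $t_r$ commutes with each $T_i$. If $J$ contains both or neither of $i$ and $i+1$, then $s_id=ds_j$ for some $j\ne r$, and this element has length $|d|+1$. Hence $T_iT_d=T_dT_j$ and $T_{d^{-1}}T_i=T_jT_{d^{-1}}$. As $T_j$ lies in $\cH_{(r,n-r)}$ and commutes with $L_1\cdots L_r$, we get $T_it_J=t_JT_i$. The other subsets come in pairs $J,s_iJ$ with $i\in J$ and $i+1\notin J$. The permutation belonging to $s_iJ$ is $s_id$, of length $|d|+1$, so
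\begin{equation}\label{recursion}
t_{s_iJ}=q^{-1}T_it_JT_i.
\end{equation}
Multiplying $t_J+t_{s_iJ}$ by $T_i$ on either side gives $T_it_J+t_JT_i+(1-q^{-1})T_it_JT_i$. Thus $t_r$ commutes with $\cH_n$.

By \eqref{recursion}, (H3) and induction on $|d|$, the multiplication map sends $t_J$ to $\prod_{j\in J}L_j$. It therefore sends $t_r$ to the $r$th elementary symmetric polynomial $E_r$ in $L_1,\dots,L_n$, which is thus central. If $\sum_{r=1}^{n-1}z_rE_r=1$ for some central elements $z_r$, then $h\mapsto(hz_rt_r)_r$ is a bimodule section of the multiplication map, and we are done.

Otherwise $E_1,\dots,E_{n-1}$ generate a proper ideal of the centre. The centre is Artinian, so they annihilate a nonzero central element $z$. Take a common eigenvector of the $L_i$ in $\cH_nz$, with eigenvalues $c_i$. Since $E_1,\dots,E_{n-1}$ kill it and $c_1=1$, we have
$$\prod_{i=1}^n(u-c_i)=u^n-1$$
in $k[u]$. So the set of the $c_i$ is the group of all $n$th roots of unity. This group consists of powers of $q$, and it contains $c_2=q^{\pm1}$ because $L_2=q^{-1}T_1^2$. Hence it is generated by $q$. Consequently $n$ is the order of $q$, multiplied by a power of $p$ if $p>0$. As $n>1$, this means that either $n=\ell$, or $p>0$ and $n\ge\ell p$. Both cases were excluded.
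\end{proof}

Let $\cP$ be the set of compositions of $n$ all of whose parts are $1$ or $\ell$. Iterating the lemma, we reach these compositions.

\begin{proposition}\label{relproj}
Suppose that $p=0$ or $n<\ell p$. Then every $\cH_n$-module $V$ belongs to $\add\bigoplus_{\lambda\in\cP}\cH_n\otimes_{\cH_\lambda}V$. In particular, $\cH_n$ is semisimple when $n<\ell$.
\end{proposition}

\begin{proof}
If a composition $\lambda$ has a part other than $1$ and $\ell$, apply Lemma \ref{split} to the corresponding factor of $\cH_\lambda$. This makes the bimodule $\cH_\lambda$ a summand of a direct sum of bimodules $\cH_\lambda\otimes_{\cH_\mu}\cH_\lambda$, with $\mu$ strictly finer than $\lambda$. Hence $\cH_n\otimes_{\cH_\lambda}V$ is a summand of a direct sum of the modules $\cH_n\otimes_{\cH_\mu}V$. Start with $\lambda=(n)$ and repeat. When $n<\ell$, the only member of $\cP$ is $(1^n)$, so $V$ is projective.
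\end{proof}

\section{Hecke algebras of type $A$ and symmetric groups}\label{secmain}

We keep the notation of the previous section. By (H4) there is an $\cH_\ell$-module $M$ such that $\add M$ contains every $\cH_\ell$-module. If $\lambda\in\cP$ has $j$ parts equal to $\ell$, then $\cH_\lambda=\cH_\ell^{\otimes j}$, and we put $M_\lambda=M^{\otimes j}$. This is a generator-cogenerator, and $\add M_\lambda$ contains every outer tensor product of modules over the factors $\cH_{\lambda_i}$. Define
$$G=\bigoplus_{\mu\in\cP}\cH_n\otimes_{\cH_\mu}M_\mu.$$
The summand for $\mu=(1^n)$ is $\cH_n$, so $G$ is a generator-cogenerator by (H1).

\begin{lemma}\label{mackey}
For each $\lambda\in\cP$, the restriction of $G$ to $\cH_\lambda$ belongs to $\add M_\lambda$.
\end{lemma}

\begin{proof}
Consider a term $\cH_\lambda\otimes_{\cH_\nu}M_\mu$ in (H2). The $j$th column of $\nu$ either has only one nonzero entry, or has all its entries less than $\ell$. In the latter case $\bigotimes_i\cH_{\nu_{ij}}$ is semisimple, so its modules are summands of free modules. In both cases, the $j$th factor of $M_\mu$ restricts to a summand of an outer tensor product $\bigotimes_iU_{ij}$ of $\cH_{\nu_{ij}}$-modules. Therefore $\cH_\lambda\otimes_{\cH_\nu}M_\mu$ is a summand of the outer tensor product, over $i$, of the $\cH_{\lambda_i}$-modules induced from $\bigotimes_jU_{ij}$.
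\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $m=[n/\ell]\ge1$. Then $\repdim\cH_n\ge m+1$. If $p=0$ or $m<p$, then also $\repdim\cH_n\le2m$.
\end{theorem}

\begin{proof}
For the lower bound, apply Theorem \ref{lower} with $\Ga=\cH_\ell$ and $\cB=\cH_\lambda$, where $\lambda=(\ell^m,1^{n-\ell m})$. Its hypotheses hold by (H1) and (H4).

For the upper bound, let $V$ be an $\cH_n$-module and $\lambda\in\cP$. By \eqref{tensor}, the algebra $\End_{\cH_\lambda}(M_\lambda)$ has global dimension at most $2m$. Lemma \ref{auslander} therefore gives an exact sequence of $\cH_\lambda$-modules
$$0\to N_{2m-2}\to\cdots\to N_0\to V\to0,\qquad N_i\in\add M_\lambda,$$
which stays exact under $\Hom_{\cH_\lambda}(M_\lambda,-)$. By Lemma \ref{mackey}, it also stays exact under
$$\Hom_{\cH_\lambda}(G,-)\simeq\Hom_{\cH_n}(G,\cH_n\otimes_{\cH_\lambda}-).$$
As $\cH_n\otimes_{\cH_\lambda}N_i\in\add G$, the result is a projective resolution of the $\End_{\cH_n}(G)$-module $\Hom_{\cH_n}(G,\cH_n\otimes_{\cH_\lambda}V)$, of length at most $2m-2$. Proposition \ref{relproj} now shows that $\Hom_{\cH_n}(G,V)$ has projective dimension at most $2m-2$. Hence $\gldim\End_{\cH_n}(G)\le2m$ by Lemma \ref{auslander}.
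\end{proof}

\begin{remarks}
(1) The case $p=0$ is \cite[Theorem 4.3]{BeE}. When $q=1$ we have $\ell=p$, and the condition $m<p$ reads $n<p^2$; this case is \cite[Theorem 4.4]{BeE}.

(2) The theorem also covers $q\ne1$ in positive characteristic, with no restriction on $n$ in the lower bound. It does not recover the blockwise bounds of \cite{BeT}.
\end{remarks}

\section{Hecke algebras of types $B$ and $D$}

We close with the remaining bounds of \cite{BeE}. Let $k$ have characteristic zero, and let $q$ be a primitive $\ell$th root of unity with $\ell\ge2$. Denote by $\cH_{Q,q}(B_n)$ and $\cH_q(D_n)$ the Hecke algebras of types $B_n$ ($n\ge2$) and $D_n$ ($n\ge4$). Both contain $\cH_n$ as a standard parabolic subalgebra. The upper bound is deduced as in \cite{BeE}, from two known Morita equivalences:
\begin{enumerate}
\item[(B)] If $\prod_{i=1-n}^{n-1}(Q+q^i)\ne0$, then $\cH_{Q,q}(B_n)$ is Morita equivalent to $\prod_{j=0}^n\cH_j\otimes\cH_{n-j}$ \cite[Theorem 4.17]{DJ2}.
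\item[(D)] If $n$ is odd and $\prod_{i=1}^{n-1}(1+q^i)\ne0$, then $\cH_q(D_n)$ is Morita equivalent to $\prod_{j=(n+1)/2}^n\cH_j\otimes\cH_{n-j}$ \cite{Pal,Hu}.
\end{enumerate}

\begin{theorem}
Let $\cH$ be $\cH_{Q,q}(B_n)$ or $\cH_q(D_n)$, and put $m=[n/\ell]$. If $m\ge1$, then $\repdim\cH\ge m+1$. Under the hypothesis of \emph{(B)} or \emph{(D)}, respectively, $\repdim\cH\le2m$.
\end{theorem}

\begin{proof}
The algebra $\cH$ is free over its standard parabolic subalgebra $\cH_\ell^{\otimes m}$, and the standard basis elements outside this subalgebra span a bimodule complement. So Theorem \ref{lower} gives the lower bound.

By Theorem \ref{main}, or by semisimplicity when $j<\ell$, we have $\repdim\cH_j\le2[j/\ell]$ for all $j$. Tensoring generator-cogenerators and using \eqref{tensor} gives
$$\repdim(\cH_j\otimes\cH_{n-j})\le2[j/\ell]+2[(n-j)/\ell]\le2m.$$
Representation dimension is a Morita invariant, and on a product of algebras it is the maximum over the factors. The upper bound follows.
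\end{proof}

\begin{remark}
The lower bound also holds for an Ariki--Koike algebra of rank $n$. Such an algebra is free over $\cH_n$, and sending its extra generator $T_0$ to one of the cyclotomic parameters defines a retraction onto $\cH_n$. Hence Theorem \ref{lower} applies again.
\end{remark}

\end{document}
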